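\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{rema}[theo]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Jb}{\overline{\mathcal{J}}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\OO}{\mathcal{O}}

\title{The twisted intermediate Jacobian fibration of a cubic fourfold: compactification by regluing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\setcounter{section}{-1}

\begin{abstract}
We give a short proof of Voisin's theorem that the twisted intermediate Jacobian fibration of a general cubic fourfold has a hyper-K\"ahler compactification. We reglue the untwisted compactification of Laza, Sacc\`a and Voisin along the flows of vector fields attached to one primitive cohomology class of the cubic. Apart from the existence of the untwisted compactification, the proof uses only classical results.
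\end{abstract}

\section{Introduction}

A hyper-K\"ahler manifold is a simply connected compact K\"ahler manifold whose holomorphic $2$-forms are the multiples of a symplectic form. Several of the known projective families come from cubic fourfolds. This note is concerned with the two which are fibered in intermediate Jacobians, and with the passage from one to the other.

Let $X\subset\PP^5$ be a smooth complex cubic fourfold, and let $u:\Y\to B=(\PP^5)^\vee$ be the family of its hyperplane sections. We write $U\subset U_1\subset B$ for the open sets over which the fibers are smooth, respectively have at most one node. The complement of $U_1$ has codimension at least $2$. The intermediate Jacobians of the smooth fibers form a Lagrangian fibration $\J_U\to U$ \cite{DM}, which has a natural projective extension $\J_{U_1}\to U_1$. Like \cite{Vtw}, we start from the following result (see \cite[Main Theorem and Section 5]{LSV}).

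\begin{theo}[Laza--Sacc\`a--Voisin]\label{thlsv}
For general $X$, there is a projective hyper-K\"ahler tenfold $\Jb$ with a flat Lagrangian fibration $\pi:\Jb\to B$ whose restriction over $U_1$ is $\J_{U_1}$.
\end{theo}

Replacing $1$-cycles of degree $0$ by $1$-cycles of degree $1$ leads to a twisted fibration $\J^T_{U_1}\to U_1$, whose definition is recalled in Section \ref{secclass}. We prove the main theorem of \cite{Vtw} in the following form.

\begin{theo}[Voisin]\label{thmain}
For general $X$, the fibration $\J^T_{U_1}\to U_1$ extends to a flat projective morphism $\pi^T:\Jb^T\to B$, where $\Jb^T$ is a smooth hyper-K\"ahler variety. Moreover $\Jb^T$ is a deformation of $\Jb$, and the two are isomorphic locally over $B$ in the analytic topology.
\end{theo}

Here ``general'' means that $X$ belongs to a dense Zariski open set of cubics. The idea of the proof is as follows. Let $h$ be the hyperplane class, and choose $\xi\in H^4(X,\Z)$ with $\xi\cdot h^2=1$. We do not ask $\xi$ to be a Hodge class. The primitive class $\frac13h^2-\xi$ vanishes on every hyperplane section, so it defines a $1$-cocycle with values in $R^3u_*\Q$ \emph{on the whole of $B$}. This can be read as a cocycle of vertical vector fields on $\Jb$. Regluing $\Jb$ by their flows at time $s$ gives a family of compact manifolds, equal to $\Jb$ for $s=0$ and to the desired compactification for $s=1$. The flows are periodic, and this accounts both for the symplectic form and for the projectivity of $\Jb^T$.

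Several proofs of the existence of $\Jb^T$ are known. Voisin goes back to the compactified Prym varieties of \cite{LSV} and descends them from the space of very good lines. She then proves the hyper-K\"ahler property by specializing the cubic. Sacc\`a \cite{S1}, \cite{S2} uses the minimal model program and the deformation theory of singular symplectic varieties, while Li, Pertusi and Zhao \cite{LPZ} use moduli spaces of Bridgeland semistable objects. These two methods apply to all smooth cubics.

The work closest to ours is on Tate--Shafarevich twists. Regluing by vertical flows goes back to Kodaira for elliptic surfaces, and is due to Markman \cite{Ma} and Abasheva--Rogov \cite{AR} for Lagrangian fibrations. Algebraic versions appear in \cite{S2} and in \cite{Ko}, where a topological class of degree $1$ on the abelian fibers is used to untwist a fibration. Dutta, Mattei and Shinder \cite[Theorem C]{DMS} compute the Tate--Shafarevich group of $\Jb$ in terms of $H^4(X,\Z)_{prim}$, and locate Voisin's twist in it. Theorem \ref{thmain}, including its last sentence, can be recovered from their work and Abasheva's projectivity theorem \cite[Theorem A]{Ab}. That route goes through Hodge modules, an integral decomposition theorem and Matsushita's computation of $R^i\pi_*\OO$. The point of this note is that one can write down a single cocycle, with rational coefficients, and check everything on it by hand. We use no result of that theory, and we need to know nothing about the fibers of $\pi$ outside $U_1$ except their dimension. The idea of gluing local copies of a power of an ample line bundle is also found in \cite[Section 3]{Ab}. From \cite{Vtw} we take only the definition of $\J^T_{U_1}$.

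The cocycle is constructed in Section \ref{secclass} and the flows in Section \ref{secflow}. The theorem is proved in Section \ref{secglue}. Sheaves are taken in the usual topology. The classical theorems of complex analysis quoted by name can be found in \cite{GR}.

\section{The twisting class}\label{secclass}

Put $\Lambda=R^3u_*\Z$ and $\Lambda_\Q=R^3u_*\Q$. These are sheaves on $B$. Over $U_1$, the sheaf $\Lambda$ embeds in the Deligne extension $\mathcal{H}^{1,2}$ of the Hodge bundle, and
$$\J^\circ=\mathcal{H}^{1,2}/\Lambda\longrightarrow U_1$$
is a smooth family of connected commutative groups of dimension $5$. Its fibers over $U_1\setminus U$ are extensions of abelian fourfolds by $\C^*$. The Mumford compactification $\J_{U_1}$ adds to each of them a boundary of dimension $4$ (see \cite[Section 1]{LSV}). As $\pi$ is flat, it follows that
\begin{equation}\label{eqcodim}
\operatorname{codim}\,(\Jb\setminus\J^\circ\subset\Jb)\geq2.
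\end{equation}

We next recall from \cite{Vtw} the definition of the twist. Let $v:\Y^{univ}\to W_1$ be the universal family of cubic threefolds with at most one node lying in a hyperplane of $\PP^5$. The sheaf $R^4v_*\Z$ is constant and infinite cyclic, with a generator $\gamma$ such that $h^2=3\gamma$. Consider the Leray differential $d_2\gamma\in H^2(W_1,R^3v_*\Z)$ and the connecting map $\beta$ of the sequence
$$0\to R^3v_*\Z\stackrel{3}{\to}R^3v_*\Z\to R^3v_*(\Z/3)\to0.$$
By definition, $t^{univ}\in H^1(W_1,R^3v_*(\Z/3))$ is the unique class such that $\beta(t^{univ})=d_2\gamma$, and $t\in H^1(U_1,\Lambda/3\Lambda)$ is its pull-back under the natural map $U_1\to W_1$. Division by $3$ embeds $\Lambda/3\Lambda$ in the sheaf $\Lambda_\Q/\Lambda$ of torsion sections of $\J^\circ$, which acts on $\J_{U_1}$ by translations. The variety $\J^T_{U_1}$ is the twist of $\J_{U_1}$ by $t$.

The aim of this section is the following statement.

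\begin{prop}\label{propclass}
For general $X$, there is a class $a\in H^1(B,\Lambda_\Q)$ which has the same image as $t$ in $H^1(U_1,\Lambda_\Q/\Lambda)$.
\end{prop}

We use the following notation. Let $f:Z\to S$ be a proper morphism and $A$ an abelian group. A class $c\in H^4(Z,A)$ which vanishes on every fiber vanishes locally over $S$. It thus has a Leray component
$$\ell(c)\in H^1(S,R^3f_*A).$$
Explicitly, represent $c$ by a singular cocycle and write this cocycle as $dy_i$ over the members of an open cover of $S$. The classes of the $y_j-y_i$ then form a \v{C}ech cocycle representing $\ell(c)$. The construction commutes with base change and with change of coefficients. It applies in particular to the reduction $\overline{h^2}$ of $h^2$ modulo $3$, over $W_1$ or over $U_1$.

\begin{lemm}\label{lemt}
We have $t=\pm\ell(\overline{h^2})$.
\end{lemm}

\begin{proof}
It is enough to check that $\beta(\ell(\overline{h^2}))=\pm d_2\gamma$ on $W_1$. Let $c$ be an integral cocycle representing $h^2$, and let $\delta$ be the \v{C}ech differential of a sufficiently fine open cover of $W_1$. We can choose integral cocycles $x_i$ representing $\gamma$ locally, and integral cochains $y_i$, $z_{ij}$, such that
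$$c=3x_i+dy_i,\qquad x_j-x_i=dz_{ij}.$$
Then $\delta z$ represents $\pm d_2\gamma$, and $\delta y$ modulo $3$ represents $\ell(\overline{h^2})$. The cochain $w=\delta y+3z$ is $d$-closed, is congruent to $\delta y$ modulo $3$, and satisfies $\delta w=3\,\delta z$. Hence $\delta z$ also represents $\beta(\ell(\overline{h^2}))$.
\end{proof}

\begin{lemm}\label{lemvan}
For general $X$, the restriction map $H^4(X,\Q)_{prim}\to H^4(Y,\Q)$ is zero for every hyperplane section $Y$ of $X$.
\end{lemm}

\begin{proof}
A hyperplane section $Y$ of a smooth cubic has finitely many singular points, since the Gauss map is finite. A general hyperplane section $S$ of $Y$ is thus a smooth cubic surface contained in the smooth locus of $Y$. In the Gysin sequence
$$H^2(S,\Q)\to H^4(Y,\Q)\to H^4(Y\setminus S,\Q),$$
the last group vanishes because $Y\setminus S$ is affine of dimension $3$. So $b_4(Y)\leq7$. As $H^4(X,\Q)_{prim}$ has dimension $22$, the restriction map has a nonzero kernel. This kernel is a Hodge substructure, restriction being a morphism of mixed Hodge structures.

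For very general $X$, the polarized Hodge structure $H^4(X,\Q)_{prim}$ contains no nonzero Hodge class (see \cite{Ha}). Since $h^{4,0}=0$ and $h^{3,1}=1$, it is simple. This proves the lemma for very general $X$.

Finally, the restriction maps are the stalks of a morphism of constructible sheaves on the space of pairs $(X,Y)$. The pairs for which the map is nonzero form a constructible set. Its image in the space of cubics is constructible and misses the very general point, so it is not Zariski dense.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propclass}]
The class $h^2$ has square $3$, so it is indivisible in the unimodular lattice $H^4(X,\Z)$. There is therefore an integral class $\xi$ with $\xi\cdot h^2=1$, and $h^2-3\xi$ is primitive. Let $\alpha\in H^4(\Y,\Z)$ be the pull-back of $h^2-3\xi$. By Lemma \ref{lemvan}, the rational class $\alpha_\Q$ vanishes on all fibers of $u$, which gives
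$$\ell(\alpha_\Q)\in H^1(B,\Lambda_\Q).$$
The fibers over $U_1$ have $H^4(Y,\Z)=\Z$, so $\alpha$ itself vanishes on them. The restriction of $\ell(\alpha_\Q)$ to $U_1$ thus comes from $\ell(\alpha)\in H^1(U_1,\Lambda)$. Since $\alpha\equiv h^2$ modulo $3$, Lemma \ref{lemt} shows that $\ell(\alpha)$ reduces to $\pm t$ modulo $3$. We take $a=\pm\frac13\ell(\alpha_\Q)$.
\end{proof}

\section{Extending the translations}\label{secflow}

Let $\sigma$ be the symplectic form of $\Jb$, and write $\Jb_V=\pi^{-1}(V)$ for an open set $V\subset B$. We call a section of $\Lambda_\Q$ \emph{integral} if it comes locally from $\Lambda$.

\begin{prop}\label{propflow}
Let $\lambda\in H^0(V,\Lambda_\Q)$.

(1) There is a unique holomorphic action $s\mapsto\phi^s_\lambda$ of $\C$ on $\Jb_V$ over $V$ such that $\phi^s_\lambda$ is the translation by $s\lambda$ on $\J^\circ\cap\Jb_V$. We have $\phi^s_{\lambda+\mu}=\phi^s_\lambda\circ\phi^s_\mu$, and $\phi^n_\lambda$ is the identity if $n$ is an integer such that $n\lambda$ is integral.

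(2) The automorphisms $\phi^s_\lambda$ preserve $\sigma$.

(3) If $n\lambda$ is integral and $L$ is a line bundle on $\Jb$, then $(\phi^1_\lambda)^*L^{\otimes n}$ and $L^{\otimes n}$ are isomorphic locally over $V$.
\end{prop}

\begin{proof}
(1) Over $V\cap U_1$, we view $\lambda$ as a holomorphic section of $\mathcal{H}^{1,2}$, that is, as a translation invariant vertical vector field on $\J^\circ\cap\Jb_V$. By (\ref{eqcodim}) and Hartogs' theorem, it extends to a holomorphic vector field $\nu$ on $\Jb_V$. By continuity $d\pi(\nu)=0$. As $\pi$ is proper, the flow $\phi^s_\lambda$ of $\nu$ is defined for all $s\in\C$. The other assertions are clear on the dense open set $\J^\circ\cap\Jb_V$, hence hold everywhere.

(2) This is the classical argument for action-angle coordinates (see \cite{Du}). By continuity, we may work over a small open subset of $U$, on which $n\lambda$ is integral for some $n>0$. The fibers being Lagrangian, the $1$-form $\iota_\nu\sigma$ vanishes on vertical vectors. The fibers being compact and connected, it equals $\pi^*\theta$ for a holomorphic $1$-form $\theta$ on the base. The Lie derivative of $\sigma$ along $\nu$ is then $\pi^*d\theta$, which is invariant under the flow. Hence
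$$(\phi^s_\lambda)^*\sigma=\sigma+s\,\pi^*d\theta.$$
Taking $s=n$ gives $d\theta=0$.

(3) We may assume that $V$ is a ball. Let $N=(\phi^1_\lambda)^*L^{\otimes n}\otimes L^{\otimes -n}$. A fiber over $V\cap U$ is an abelian variety, on which $\phi^1_\lambda$ is the translation by an $n$-torsion point. By the theorem of the square, $N$ is trivial on this fiber. By Grauert's theorems, $\pi_*N$ is coherent of generic rank $1$. As $V$ is Stein, $N$ has a nonzero section. Let $D$ be its divisor. A fiber over $V\cap U$ which meets $D$ is contained in $D$, so $\pi(D)\neq V$. Since $\pi$ is proper and equidimensional, each component of $D$ maps onto an irreducible hypersurface $\Delta\subset V$.

Now $\pi^*\Delta$ is reduced and irreducible. Indeed, by (\ref{eqcodim}) this can be checked on $\J^\circ$, which is smooth over $U_1$ with connected fibers. Thus $D$ is the pull-back of a divisor on $V$, and $N=\OO(D)$ is trivial locally over $V$.
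\end{proof}

\section{Regluing}\label{secglue}

Represent the class $a$ of Proposition \ref{propclass} by a cocycle $(\lambda_{ij})$ on a finite open cover $(V_i)$ of $B$. After shrinking the $V_i$, there is by compactness an integer $n>0$ such that all the $n\lambda_{ij}$ are integral. We glue the manifolds $\Jb_{V_i}\times\C$ by the maps
$$(x,s)\mapsto(\phi^s_{\lambda_{ij}}(x),s),\qquad x\in\Jb_{V_i\cap V_j}.$$
These satisfy the cocycle condition by Proposition \ref{propflow}(1). We get a complex manifold $\mathcal{M}$ with a map to $B\times\C$, isomorphic to $\Jb\times\C$ locally over $B$. In particular $\mathcal{M}$ is Hausdorff and $\mathcal{M}\to\C$ is a proper submersion. Denote its fibers by $M_s$. Then $M_0=\Jb$, and we define
$$\Jb^T:=M_1,$$
with its natural map $\pi^T:\Jb^T\to B$.

\begin{proof}[Proof of Theorem \ref{thmain}]
By construction, $\Jb^T$ is a compact complex manifold, it is a deformation of $\Jb$, and it is isomorphic to $\Jb$ locally over $B$. In particular $\pi^T$ is flat and $\pi^T_*\OO=\OO_B$. Three points remain to be checked.

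\smallskip
\emph{The manifold $\Jb^T$ is projective.} Let $L$ be a very ample line bundle on $\Jb$. By Proposition \ref{propflow}(3), the restrictions of $L^{\otimes n}$ to the $\Jb_{V_i}$ define a global section of $R^1\pi^T_*\OO^*$. The Leray spectral sequence gives an exact sequence
$$H^1(\Jb^T,\OO^*)\to H^0(B,R^1\pi^T_*\OO^*)\to H^2(B,\OO_B^*).$$
The last group is zero, because $H^2(\PP^5,\OO)=0$ and $H^3(\PP^5,\Z)=0$. There is thus a line bundle $L^T$ on $\Jb^T$ which is isomorphic to $L^{\otimes n}$ locally over $B$. It is relatively very ample, so it embeds $\Jb^T$ in $\PP(\pi^T_*L^T)$ over $B$. By GAGA, $\Jb^T$ and $\pi^T$ are projective.

\smallskip
\emph{It is hyper-K\"ahler.} By Proposition \ref{propflow}(2), the restrictions of $\sigma$ to the $\Jb_{V_i}$ glue to a symplectic form on $\Jb^T$. By Ehresmann's theorem, $\Jb^T$ is diffeomorphic to $\Jb$, hence simply connected. The function $s\mapsto h^0(M_s,\Omega^2_{M_s})$ is constant outside a discrete subset of $\C$, by Grauert's semicontinuity theorem. It is also constant near $0$ and near $1$, because Hodge numbers are constant near a K\"ahler fiber \cite[Proposition 9.20]{Vbook}. Therefore $h^{2,0}(\Jb^T)=h^{2,0}(\Jb)=1$.

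\smallskip
\emph{It extends $\J^T_{U_1}$.} Over $U_1$, the gluing maps $\phi^1_{\lambda_{ij}}$ are the translations by the images of the $\lambda_{ij}$ in $\Lambda_\Q/\Lambda$. By Proposition \ref{propclass}, this cocycle is cohomologous to one which defines $\J^T_{U_1}$. We obtain a biholomorphic map
$$\psi:(\pi^T)^{-1}(U_1)\to\J^T_{U_1}$$
over $U_1$. By flatness, the complement of $(\pi^T)^{-1}(U_1)$ in $\Jb^T$ has codimension at least $2$. By Levi's extension theorem, the pull-back under $\psi$ of any rational function extends to a meromorphic function on the projective manifold $\Jb^T$, and is therefore rational. So $\psi$ is an isomorphism of algebraic varieties.
\end{proof}

\begin{rema}{\rm
The generality of $X$ is used only in Theorem \ref{thlsv} and Lemma \ref{lemvan}. The deformation $\mathcal{M}$ joins $\Jb$ to $\Jb^T$ while the cubic stays fixed. Since $\Jb$ is a deformation of O'Grady's tenfold \cite{LSV}, so is $\Jb^T$.}
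\end{rema}

\end{document}
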